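\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\krank}{krank}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Multilinear Identification from Low-Rank Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lim and Comon that a sum of
separable functions with sufficiently incoherent factors is unique and of
minimal length. The original proof rests on Kruskal's uniqueness theorem
and its extension to any number of factors. We prove both, using only
Sylvester's rank inequality and elementary linear algebra. The argument
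needs (i) no permutation lemma, (ii) no induction, and (iii) no matroid
theory, algebraic geometry, or eigenvalues: each factor of a competing
decomposition is identified by a single intersection of column spaces.
The result holds in infinite dimensions and under a slightly weaker
hypothesis than the original. We also prove the companion theorem on the
existence of best approximations of bounded coherence, including a step
needed in infinite dimensions, and specify in what sense such
approximations are unique.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{wo} elementary facts are enough to identify the terms of
an incoherent multilinear decomposition:
\begin{itemize}
\item \textbf{Rank:} a matrix of rank $t$ that is written as a sum of $t$
rank-one matrices determines the span of their column vectors.
\item \textbf{Intersection:} if several subspaces are spanned by subsets
of one basis, then so is their intersection.
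\end{itemize}
We apply them to the model
\begin{equation}
f=\sum_{p=1}^{r}\lambda_p\,\varphi_{1p}\otimes\dots\otimes\varphi_{dp},
\label{model}
\end{equation}
in which the factors $\varphi_{kp}$ are unit vectors in Hilbert spaces.
Write $\mu_k$ for the largest of the numbers
$|\langle\varphi_{kp},\varphi_{kq}\rangle|$, $p\ne q$, and put
$\omega_k=1/\mu_k-1$. The main theorem of Lim and Comon
\cite[Theorem~27]{LC} states that, under a side condition recalled in
Theorem~\ref{thm:main} below, the inequality
\begin{equation}
\sum_{k=1}^{d}\omega_k\ge 2r-1
\label{LCcond}
\end{equation}
makes \eqref{model} essentially unique and forces $r=\rank(f)$. We will
obtain the same conclusion from the single, weaker, hypothesis
\begin{equation}
\sum_{k=1}^{d}\min(\omega_k,r-1)>2r-2.
\label{cond}
\end{equation}

The proof in \cite{LC} is a reduction to the theorems of Kruskal
\cite{Kruskal} and of Sidiropoulos and Bro \cite{SB}, and nearly all of
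the difficulty lies in the former. We assume neither. Our main
contribution is a three-step proof of Kruskal's theorem in
Section~\ref{sec:three}, which is followed by a comparison with earlier
proofs. Two short reductions, in Sections~\ref{sec:many} and
\ref{sec:unique}, then give the theorem of Lim and Comon.

Lim and Comon pair their theorem with an existence theorem for noisy
measurements. It is logically independent of uniqueness, and we prove it
in Section~\ref{sec:exist}. Section~\ref{sec:both} combines the two.

\section{Multipartite functions and Kruskal rank}

Let $\mathbb H_k=L^2(X_k)$, $k=1,\dots,d$, with each $X_k$
$\sigma$-finite, and identify $L^2(X_1\times\dots\times X_d)$ with the
Hilbert tensor product
$\mathbb H=\mathbb H_1\otimes\dots\otimes\mathbb H_d$. Scalars are
complex; the real case is identical. Functions of the form
$\varphi_1\otimes\dots\otimes\varphi_d$ are \textit{separable}, and
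$\rank(f)$ is the least number of them with sum $f$.

\begin{definition}
A sum of $r$ nonzero separable functions is \textbf{identifiable} if
every way of writing it as a sum of at most $r$ nonzero separable
functions consists of the same $r$ terms, up to order.
\end{definition}

If \eqref{model} is identifiable, then $\rank(f)=r$. It is also
essentially unique in the sense of \cite[Definition~8]{LC}: once the
coefficients are made positive, each term determines its coefficient,
which is its norm, and determines its unit factors up to unimodular
scalars with product $1$.

Two decompositions involve only finitely many factors in each
$\mathbb H_k$. When comparing them we replace $\mathbb H_k$ by the span of
all these factors, so uniqueness is a finite-dimensional matter.

\begin{definition}
The \textbf{Kruskal rank} $\krank\Phi$ of an indexed family $\Phi$ of $r$
nonzero vectors is the largest $\kappa\le r$ such that any $\kappa$ of its
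members are linearly independent.
\end{definition}

We will use the following immediate consequence. If $n<\krank\Phi$, then
an $n$-dimensional subspace contains at most $n$ members of $\Phi$, and
they are linearly independent.

We need two textbook facts. The first is Sylvester's inequality,
$\rank(XY)\ge\rank X+\rank Y-n$ when $X$ has $n$ columns. The second is
that, given a subspace $U$ and finitely many vectors outside it, some
linear functional vanishes on $U$ and at none of those vectors. This holds
because a real or complex vector space is not a finite union of proper
subspaces.

\section{Uniqueness of multilinear decompositions}

\subsection{Three factors}\label{sec:three}

We regard $\mathbf b\otimes\mathbf c$ as the matrix
$\mathbf b\mathbf c^{\mathsf T}$. Applying a linear functional to the
first factor of a $3$-tensor then produces a matrix, called a
\textit{slice}.

\begin{theorem}[Kruskal]\label{thm:three}
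Let $(\mathbf a_p)$, $(\mathbf b_p)$, $(\mathbf c_p)$, $p=1,\dots,r$, be
families of nonzero vectors whose Kruskal ranks satisfy
$k_a+k_b+k_c\ge2r+2$. If
\begin{equation}
\sum_{p=1}^{r}\mathbf a_p\otimes\mathbf b_p\otimes\mathbf c_p
=\sum_{q=1}^{s}\mathbf x_q\otimes\mathbf y_q\otimes\mathbf z_q,
\label{two}
\end{equation}
where $s\le r$ and no term is zero, then $s=r$ and both sides have the
same terms.
\end{theorem}

\begin{proof}
Assume $k_b\ge k_c$ and set $t=r+1-k_a\ge1$, so that
$k_b+k_c\ge r+t+1$. Then $t+1\le k_c\le k_b\le r$, and $k_b=t+1$ is
possible only if $k_b=r$. Hence
\begin{quote}
$(\ast)$ the $\mathbf b_p$ that lie in a given subspace of dimension at
most $t+1$ are linearly independent.
\end{quote}
If exactly $n$ of the scalars $\gamma_1,\dots,\gamma_r$ are nonzero, then
Sylvester's inequality gives
\begin{align}
\rank\sum_{p=1}^r\gamma_p\mathbf b_p\otimes\mathbf c_p
&\ge\min(n,k_b)+\min(n,k_c)-n\nonumber\\
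&=\min(n,\,k_b,\,k_c,\,k_b+k_c-n)\nonumber\\
&\ge\min(n,t+1).\label{syl}
\end{align}

\textit{Step 1: Any $t$ of the $\mathbf y_q$ span the same space as some
$t$ of the $\mathbf b_p$.} Let $Q\subseteq\{1,\dots,s\}$ have $t$
elements, and let $U=\spn\{\mathbf x_q:q\notin Q\}$. Since
$\dim U\le r-t<k_a$, the set $P=\{p:\mathbf a_p\notin U\}$ has at least
$t$ elements. Choose a functional $\ell$ that vanishes on $U$ and at no
$\mathbf a_p$ with $p\in P$. The corresponding slice of \eqref{two} is
\begin{equation}
\sum_{p\in P}\ell(\mathbf a_p)\,\mathbf b_p\otimes\mathbf c_p
=\sum_{q\in Q}\ell(\mathbf x_q)\,\mathbf y_q\otimes\mathbf z_q.
\label{slice}
\end{equation}
The right side has rank at most $t$. By \eqref{syl}, therefore, $|P|=t$
and the rank is exactly $t$. So $(\mathbf b_p)_{p\in P}$ and
$(\mathbf y_q)_{q\in Q}$ are both bases of the column space of
\eqref{slice}.

\textit{Step 2: Each $\mathbf y_q$ is a multiple of some $\mathbf b_p$.}
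By \eqref{syl}, a functional that vanishes at no $\mathbf a_p$ gives a
slice of rank at least $t+1$, so
$\dim\spn\{\mathbf y_1,\dots,\mathbf y_s\}\ge t+1$. Given $q$, we may thus
extend $\mathbf y_q$ to an independent family $(\mathbf y_i)_{i\in S}$
with $q\in S$ and $|S|=t+1$. Let $W$ be its span, and let $W_i$ be the
span when $\mathbf y_i$ is omitted. By Step~1, each $W_i$ is spanned by
some of the $\mathbf b_p$. Hence the $\mathbf b_p$ lying in
$W=\sum_iW_i$ span $W$, and by $(\ast)$ they form a basis of it. Each
$W_i$ is spanned by a subset of this one basis, and therefore so is
\[
\bigcap_{i\in S\setminus\{q\}}W_i=\spn\{\mathbf y_q\}.
\]
After moving scalars into the $\mathbf x_q$, we may write
$\mathbf y_q=\mathbf b_{\pi(q)}$ for $q=1,\dots,s$.

\textit{Step 3: The terms agree.} Given $q$, use \eqref{slice} with any
$t$-element set $Q\ni q$. By $(\ast)$, the two bases
$(\mathbf b_p)_{p\in P}$ and $(\mathbf b_{\pi(i)})_{i\in Q}$ of its column
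space are the same up to order. Comparing coefficients of
$\mathbf b_{\pi(q)}$ gives
\[
\ell(\mathbf x_q)\,\mathbf z_q
=\ell(\mathbf a_{\pi(q)})\,\mathbf c_{\pi(q)}\ne\mathbf 0.
\]
So we may also rescale to have $\mathbf z_q=\mathbf c_{\pi(q)}$ for all
$q$. By \eqref{syl} the matrices $\mathbf b_p\otimes\mathbf c_p$ are
linearly independent, and \eqref{two} now yields
\[
\mathbf a_p=\sum_{q:\,\pi(q)=p}\mathbf x_q,\qquad p=1,\dots,r.
\]
As no $\mathbf a_p$ is zero, $\pi$ is onto. Since $s\le r$, it is a
bijection, and $\mathbf x_q=\mathbf a_{\pi(q)}$.
\end{proof}

The bound \eqref{syl}, and its use on slices that annihilate terms of the
competing decomposition, go back to Kruskal \cite{Kruskal}; see also
\cite{Landsberg} and \cite[Proposition~2.5]{BL}. The final appeal to the
independence of the $\mathbf b_p\otimes\mathbf c_p$ is standard too. The
saving comes from Step~2.

Kruskal's proof and its streamlined versions \cite{SS,Landsberg} use a
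slice in the first mode to learn about the $\mathbf a_p$. They must then
descend from hyperplanes to lines by the induction known as the
permutation lemma, repeat this in the other modes, and show that the three
resulting permutations coincide. We use the same slices to learn about the
$\mathbf b_p$. There $(\ast)$ places all the relevant subspaces in a
common basis, and one intersection replaces the descent. Only one map
$\pi$ ever appears.

The closest earlier arguments are those of Domanov and De~Lathauwer
\cite{DD}, Bhargava, Schulman, and Sivan \cite{BSS}, and Blomenhofer and
Lovitz \cite{BL}, which also center on slices of low
rank.\footnote{For \cite{BSS} we rely on the comparison of these three
works given in \cite{BL}.} In \cite{DD} the factors are recovered from
pairs of such slices by generalized eigenvalue decompositions. The proof
in \cite{BL} computes the irreducible components of the variety of
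low-rank slices and bounds the Kruskal ranks of the competitor. It then
performs a descending induction in each mode and matches the permutations.
None of these stages is needed above.

Other proofs take different routes. Rhodes \cite{Rhodes} combines
simultaneous diagonalization with induction on $r$. Lovitz and Petrov
\cite{LP} prove a splitting theorem through ear decompositions of
matroids. Sivan \cite{Sivan} uses alternating contractions, a theorem of
Lov\'asz on generic sections, and a spectral decomposition. Several of
these works deliver more than uniqueness under Kruskal's condition, such
as an algorithm or a more general criterion; our aim is only a simpler
proof.

\subsection{Any number of factors}\label{sec:many}

The general case follows by grouping the factors into three blocks, an
idea due to Sidiropoulos and Bro \cite{SB}. Write
$\Phi_k=(\varphi_{k1},\dots,\varphi_{kr})$ and $w_k=\krank\Phi_k-1$, so
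that $0\le w_k\le r-1$.

\begin{corollary}\label{cor:many}
If all $\lambda_p\ne0$ and $w_1+\dots+w_d\ge2r-1$, then \eqref{model} is
identifiable.
\end{corollary}

\begin{proof}
For a nonempty block $K\subseteq\{1,\dots,d\}$, put
$w_K=\sum_{k\in K}w_k$. The products $\bigotimes_{k\in K}\varphi_{kp}$
have Kruskal rank at least $1+\min(w_K,r-1)$. Indeed, given $p$ and at
most $w_K$ other indices, split the latter into sets $S_k$, $k\in K$, with
$|S_k|\le w_k$. Choose $\ell_k$ with $\ell_k(\varphi_{kp})=1$ and
$\ell_k(\varphi_{kq})=0$ for $q\in S_k$. Then $\bigotimes_{k\in K}\ell_k$
is $1$ on the $p$th product and $0$ on the others chosen.

Let $j$ be the first index with $w_1+\dots+w_j\ge r$. This sum is at most
$2r-2$, and $w_1<r$, so $1<j<d$. Take the blocks $\{1,\dots,j-1\}$,
$\{j\}$, and $\{j+1,\dots,d\}$. The first two have $w_K\le r-1$. Hence the
three numbers $\min(w_K,r-1)$ add up either to $w_1+\dots+w_d$ or to at
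least $r+(r-1)$, and in both cases to at least $2r-1$. Every separable
function is also a product of three factors, one for each block, so
Theorem~\ref{thm:three} applies.
\end{proof}

\section{Coherence}

\begin{definition}
The \textbf{coherence} of a family $\Phi=(\varphi_1,\dots,\varphi_r)$ of
unit vectors is
$\mu(\Phi)=\max_{p\ne q}|\langle\varphi_p,\varphi_q\rangle|$, taken to be
$0$ if $r=1$. Its \textbf{relative incoherence} is
$\omega(\Phi)=1/\mu(\Phi)-1\in[0,\infty]$.
\end{definition}

\subsection{Existence via weak limits}\label{sec:exist}

Given bounds $\mu_1,\dots,\mu_d\in[0,1]$, let $\mathcal C$ be the set of
all sums
$g=\sum_{p=1}^r\lambda_p\varphi_{1p}\otimes\dots\otimes\varphi_{dp}$ with
$\boldsymbol\lambda\in\mathbb C^r$, unit factors, and
$\mu(\Phi_k)\le\mu_k$ for all $k$. We assume that $\mathcal C$ is
nonempty. The following is \cite[Theorem~25]{LC}.

\begin{theorem}\label{thm:exist}
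If $(r-1)\prod_{k=1}^d\mu_k<1$, then
$\eta=\inf_{g\in\mathcal C}\|f-g\|$ is attained for every $f\in\mathbb H$.
\end{theorem}

\begin{proof}
Since $2|\lambda_p\lambda_q|\le|\lambda_p|^2+|\lambda_q|^2$, every
$g\in\mathcal C$ satisfies
\begin{align}
\|g\|^2&=\sum_{p,q}\lambda_p\bar\lambda_q
\prod_k\langle\varphi_{kp},\varphi_{kq}\rangle\nonumber\\
&\ge\Bigl[1-(r-1)\prod_k\mu_k\Bigr]\|\boldsymbol\lambda\|_2^2.
\label{coercive}
\end{align}
So a minimizing sequence has bounded coefficients. Pass to a subsequence
along which $\boldsymbol\lambda^{(n)}\to\boldsymbol\lambda$, the Gram
matrix of each $\Phi_k^{(n)}$ tends to some $G_k$, and each
$\varphi_{kp}^{(n)}$ tends weakly to some $u_{kp}$. Then
$\bigotimes_k\varphi_{kp}^{(n)}$ tends weakly to $\bigotimes_ku_{kp}$,
because it is bounded and separable test functions have dense span. With
$\tau_p=\langle\bigotimes_ku_{kp},f\rangle$, we obtain
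\[
\eta^2=\|f\|^2-2\operatorname{Re}\sum_p\lambda_p\tau_p
+\sum_{p,q}\lambda_p\bar\lambda_q\prod_k(G_k)_{pq}.
\]
Each $G_k$ has unit diagonal and off-diagonal entries of modulus at most
$\mu_k$. It therefore suffices to alter the $u_{kp}$, one $k$ at a time,
so that their Gram matrix becomes $G_k$ and no $\tau_p$ changes.

If $\dim\mathbb H_k<\infty$, the convergence is strong and there is
nothing to do. Otherwise, consider
$D=G_k-(\langle u_{kp},u_{kq}\rangle)_{p,q}$. It is positive semidefinite,
being the limit of the Gram matrices of the vectors
$\varphi_{kp}^{(n)}-u_{kp}$. The $2r$ linear conditions
\[
\langle v,u_{kq}\rangle=0,\qquad
\langle u_{1q}\otimes\dots\otimes v\otimes\dots\otimes u_{dq},f\rangle=0,
\]
with $q=1,\dots,r$ and $v$ in the $k$th position, define an
infinite-dimensional subspace of $\mathbb H_k$. Choose $v_1,\dots,v_r$ in
it with Gram matrix $D$, and replace $u_{kp}$ by $u_{kp}+v_p$.
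\end{proof}

The estimate \eqref{coercive} is that of \cite{LC}, where the constant
$r-1$ is credited to Domanov and the proof ends with coercivity. That
suffices in finite dimensions. In infinite dimensions the constraints on
the factors are not weakly closed, which is why we add the last step. Weak
continuity was used earlier by Uschmajew \cite{Uschmajew} to prove
existence under orthogonality constraints.

\subsection{Uniqueness and minimality via slices}\label{sec:unique}

We now reach the main theorem. Its last sentence is \cite[Theorem~27]{LC}.

\begin{theorem}\label{thm:main}
Let $f$ be given by \eqref{model} with all $\lambda_p\ne0$, and let
$\omega_k=\omega(\Phi_k)$. If \eqref{cond} holds, then $\rank(f)=r$ and
the decomposition is essentially unique. In particular, this is so if
\eqref{LCcond} holds and $\krank\Phi_k<\dim\spn\Phi_k$ for all $k$.
\end{theorem}

\begin{proof}
Suppose $\kappa=\krank\Phi_k<r$, and take a nontrivial linear relation
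among $\kappa+1$ members of $\Phi_k$. Dividing by a coefficient of largest
modulus expresses one member as a combination of $\kappa$ others with
coefficients of modulus at most $1$. Taking the inner product with that
member gives $1\le\kappa\,\mu(\Phi_k)$, i.e., $\omega_k\le w_k$.

If instead $\krank\Phi_k=r$, then $w_k=r-1$. So in all cases
$w_k\ge\min(\omega_k,r-1)$. By \eqref{cond}, the integer $w_1+\dots+w_d$
is at least $2r-1$, and Corollary~\ref{cor:many} applies.

Finally, $\krank\Phi_k<\dim\spn\Phi_k\le r$ gives $\omega_k\le w_k<r-1$,
so that \eqref{LCcond} implies \eqref{cond}.
\end{proof}

The comparison of Kruskal rank with coherence in the first paragraph is
the classical one \cite{DE,GN}, also used in \cite{LC}. Neither the
truncation at $r-1$ nor the strict inequality in \eqref{cond} can be
dropped.

\begin{example}\label{eg:matrix}
Let $f=\mathbf e_1\otimes\mathbf e_1\otimes\mathbf e_1
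+\mathbf e_1\otimes\mathbf e_2\otimes\mathbf e_2$. Then $r=2$ and
$(\omega_1,\omega_2,\omega_3)=(0,\infty,\infty)$, so \eqref{LCcond} holds
and the two sides of \eqref{cond} are equal. Rotating
$\mathbf e_1,\mathbf e_2$ through a common angle in the last two factors
gives infinitely many other decompositions with the same coherences.
\end{example}

\subsection{Existence and uniqueness together}\label{sec:both}

Let $\mu_k$ again denote the bounds defining $\mathcal C$, and put
$\omega_k=1/\mu_k-1$.

\begin{corollary}\label{cor:both}
If \eqref{cond} holds, then every $f\in\mathbb H$ has a best approximation
in $\mathcal C$. The decomposition of each best approximation, with zero
terms removed, is essentially unique and of minimal length.
\end{corollary}

\begin{proof}
We have $\prod_k(1+\omega_k)\ge1+\sum_k\omega_k>r-1$, so
Theorem~\ref{thm:exist} gives existence. Suppose a best approximation has
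$s$ nonzero terms. The case $s\le1$ is trivial. For $2\le s\le r$,
\[
\sum_k\min(\omega_k,s-1)\ge\frac{s-1}{r-1}\sum_k\min(\omega_k,r-1)>2s-2.
\]
The factors of these $s$ terms have relative incoherences at least
$\omega_k$, so Theorem~\ref{thm:main} applies.
\end{proof}

The corresponding statement \cite[Corollary~28]{LC} assumes
$(\prod_k\mu_k)^{1/d}\le d/(2r+d-1)$. By the inequality of arithmetic and
geometric means, this implies \eqref{LCcond}. Hence it always gives
existence, as above, and it gives \eqref{cond} when every $\mu_k\ge1/r$.
Example~\ref{eg:matrix} shows that some such proviso is necessary.
Moreover, the uniqueness asserted there has to be read as uniqueness of the
decomposition of each best approximation. No coherence bound makes the
best approximation itself unique.

\begin{example}
Let $f=\sum_{i=1}^{r+1}\mathbf e_i\otimes\mathbf e_i\otimes\mathbf e_i$,
with $\mathbf e_i$ the standard basis of $\mathbb C^{r+1}$. As an
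$(r+1)\times(r+1)^2$ matrix, $f$ has $r+1$ singular values equal to $1$,
so $\|f-g\|\ge1$ whenever $\rank(g)\le r$. Deleting any one term of $f$
attains this bound with all coherences zero. There are thus at least $r+1$
best approximations, whatever the bounds $\mu_k$.
\end{example}

\section{Further work}

Lovitz and Petrov \cite{LP} obtain uniqueness from the ordinary ranks of
subfamilies of the factors, even when the Kruskal ranks are small. Our
Steps~1 and~2 both use Kruskal ranks, and we do not know whether an
equally short argument reaches their criterion.

\begin{thebibliography}{99}

\bibitem{LC} L.-H. Lim and P. Comon, ``Blind multilinear
identification,'' \emph{IEEE Trans. Inf. Theory}, vol.~60,
pp.~1260--1280, 2014. Numbering follows arXiv:1212.6663.

\bibitem{Kruskal} J. B. Kruskal, ``Three-way arrays: rank and uniqueness
of trilinear decompositions, with application to arithmetic complexity and
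statistics,'' \emph{Linear Algebra Appl.}, vol.~18, pp.~95--138, 1977.

\bibitem{SB} N. D. Sidiropoulos and R. Bro, ``On the uniqueness of
multilinear decomposition of $N$-way arrays,'' \emph{J. Chemometrics},
vol.~14, pp.~229--239, 2000.

\bibitem{Landsberg} J. M. Landsberg, ``Kruskal's theorem,''
arXiv:0902.0543, 2009.

\bibitem{BL} A. Taveira Blomenhofer and B. Lovitz, ``Border rank=rank for
Kruskal tensors and a Kruskal's theorem for skew decompositions,''
arXiv:2608.21562, 2026.

\bibitem{SS} A. Stegeman and N. D. Sidiropoulos, ``On Kruskal's uniqueness
condition for the Candecomp/Parafac decomposition,'' \emph{Linear Algebra
Appl.}, vol.~420, pp.~540--552, 2007.

\bibitem{DD} I. Domanov and L. De Lathauwer, ``Canonical polyadic
decomposition of third-order tensors: reduction to generalized eigenvalue
decomposition,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~35,
pp.~636--660, 2014.

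\bibitem{BSS} V. Bhargava, L. J. Schulman, and S. Sivan, ``An algorithmic
proof of Kruskal's tensor decomposition theorem,'' in \emph{Proc. ICALP},
LIPIcs, vol.~374, art.~31, 2026.

\bibitem{Rhodes} J. A. Rhodes, ``A concise proof of Kruskal's theorem on
tensor decomposition,'' \emph{Linear Algebra Appl.}, vol.~432,
pp.~1818--1824, 2010.

\bibitem{LP} B. Lovitz and F. Petrov, ``A generalization of Kruskal's
theorem on tensor decomposition,'' \emph{Forum Math. Sigma}, vol.~11,
2023.

\bibitem{Sivan} S. Sivan, ``Polynomial-time tensor decomposition under the
Kruskal condition and the Lovitz--Petrov generalization,''
arXiv:2609.13693, 2026.

\bibitem{Uschmajew} A. Uschmajew, ``Well-posedness of convex maximization
problems on Stiefel manifolds and orthogonal tensor product
approximations,'' \emph{Numer. Math.}, vol.~115, pp.~309--331, 2010.

\bibitem{DE} D. L. Donoho and M. Elad, ``Optimally sparse representation
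in general (nonorthogonal) dictionaries via $\ell^1$ minimization,''
\emph{Proc. Natl. Acad. Sci. USA}, vol.~100, pp.~2197--2202, 2003.

\bibitem{GN} R. Gribonval and M. Nielsen, ``Sparse representations in
unions of bases,'' \emph{IEEE Trans. Inf. Theory}, vol.~49,
pp.~3320--3325, 2003.

\end{thebibliography}

\end{document}
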